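\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\nm}[1]{\|#1\|}

\title{Large-data global well-posedness for a higher-order Benjamin--Ono--Schr\"odinger system below the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the higher-order Benjamin--Ono--Schr\"odinger system on the line is globally well-posed in $H^s\times H^{s'}$ for $s\ge\frac14$, $s'\ge\frac12$ and $s-\frac12\le s'\le s+1$. The data may have any size, and the third-order dispersion may have either sign. Local well-posedness was known for $s\ge1$ and $s\le s'\le s+1$, and global well-posedness under a smallness condition and a sign condition. For the higher-order Benjamin--Ono equation alone, our result lowers the threshold from $H^1$ to $H^{1/4}$. The flow is Lipschitz in $H^{1/4}\times H^{1/2}$ on data with a common low-frequency part, and we prove that this fails for every $s<\frac14$. The proof uses an interaction Morawetz estimate for Schr\"odinger equations with a potential in $L^2_{t,x}$, a gauge transformation that leaves only perturbative terms, and an almost conserved energy.
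\end{abstract}

\section{Introduction}

This paper concerns the initial value problem for the \textbf{higher-order Benjamin--Ono--Schr\"odinger (HBOS) system}
\begin{equation}\label{sys}
\begin{cases}
\partial_tr-a\px^3r-b\mathcal H\px^2r=cr\px r-d\px\big(r\mathcal H\px r+\mathcal H(r\px r)\big)+\beta\px|q|^2,\\
i\partial_tq-\alpha\px^2q=-\beta rq,\\
(r,q)|_{t=0}=(r_0,q_0),
\end{cases}
\end{equation}
on the line. Here $r$ is real, $q$ is complex, $a\ne0$, the constants $b,c,d,\alpha,\beta$ are positive, and $\mathcal H$ is the Hilbert transform, with symbol $-i\operatorname{sgn}\xi$. The model comes from the work of Kairzhan, Kennedy and Sulem \cite{KKS} on a two-layer fluid: $r$ is a long internal wave and $q$ is the envelope of a surface wave packet. For $q=0$ it reduces to the higher-order Benjamin--Ono (HBO) equation.

Two features make the problem difficult. The first is that the nonlinearity contains two derivatives, and Picard iteration fails in every Sobolev space \cite{Pi}. The second is the weakness of the conserved quantities
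\begin{gather*}
E_1=\int\Big(\frac a2r_x^2-\alpha|q_x|^2-\frac b2r\mathcal Hr_x-\frac c6r^3+\frac d2r^2\mathcal Hr_x-\beta r|q|^2\Big)dx,\\
E_2=\int|q|^2dx,\qquad E_3=\frac12\int r^2dx+\operatorname{Im}\int q\bar q_x\,dx.
\end{gather*}
If $a>0$, the leading part of $E_1$ is indefinite. If $a<0$, absorbing the cubic terms costs $\nm{r}_{L^2}^6$, which $E_3$ bounds only in terms of $E_2^{3/2}\nm{q_x}_{L^2}^3$. This does not close for large data.

For the HBO equation, Linares, Pilod and Ponce \cite{LPP} obtained local well-posedness in $H^s$ for $s\ge2$. Molinet and Pilod \cite{MP} reached $H^1$, globally in time. Wan \cite{W} treated in $L^2$ the integrable third-order Benjamin--Ono equation, which has an additional, specially tuned cubic term.

For the system \eqref{sys}, local well-posedness in weighted spaces was proved in \cite{KKS}. The work closest to ours is that of Santana \cite{S}. It gives local well-posedness in $H^s\times H^{s'}$ for $s\ge1$ and $s\le s'\le s+1$, and global well-posedness in $H^s\times H^s$, $s\geq 1$, when $a<0$ and the data are small in $H^1\times H^1$. (It is remarked there that smallness of $q_0$ suffices.) Similar restrictions occur in related models. Dai and Forlano \cite{DF} need a small mass to globalize solutions of the extended Schr\"odinger--Benjamin--Ono system. For the Schr\"odinger--KdV system, global well-posedness has been proved at regularities above $\frac12$; see \cite{CLS}.

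Our main result removes the smallness and sign conditions and lowers the regularity.

\begin{theorem}\label{main}
Let $s\ge\frac14$, $s'\ge\frac12$ and $s-\frac12\le s'\le s+1$. Data in $H^\infty\times H^\infty$ give rise to global smooth solutions of \eqref{sys}. For each $T>0$ the solution map has a unique continuous extension
\[
H^s(\R)\times H^{s'}(\R)\longrightarrow C\big([-T,T];H^s(\R)\times H^{s'}(\R)\big),
\]
whose values solve \eqref{sys} in the sense of distributions. Moreover:
\begin{enumerate}
\item[(i)] $\sup_{|t|\le T}\nm{(r,q)(t)}_{H^s\times H^{s'}}\le C\nm{(r_0,q_0)}_{H^s\times H^{s'}}$, where $C$ depends on the data only through their $H^{1/4}\times H^{1/2}$ norm.
\item[(ii)] With $C$ depending only on $\alpha$ and $\beta$,
\begin{equation}\label{expo}
\nm{r(t)}_{L^2}+\nm{q(t)}_{\dot H^{1/2}}\le Ce^{CE_2|t|}\big(\nm{r_0}_{L^2}+\nm{q_0}_{\dot H^{1/2}}\big).
\end{equation}
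\item[(iii)] The solution map is Lipschitz in the $H^{1/4}\times H^{1/2}$ norm on every bounded set of data for which the functions $\widehat{r_0}$ all agree on $[-1,1]$.
\end{enumerate}
\end{theorem}

In particular, \eqref{sys} is globally well-posed in the energy space for all data and all $a\ne0$, and the HBO equation is globally well-posed in $H^s$ for $s\ge\frac14$. The exponent $\frac14$ in (iii) is optimal.

\begin{theorem}\label{sharp}
Let $s<\frac14$ and $T,\delta>0$. There is no constant $C$ such that
\[
\nm{r^1(T)-r^2(T)}_{H^s}\le C\nm{r^1_0-r^2_0}_{H^s}
\]
for all solutions with $q=0$ whose data are Schwartz functions, have $H^s$ norm at most $\delta$, and have Fourier transform vanishing on $[-1,1]$.
\end{theorem}

\begin{remark}
Uniqueness is understood among limits of smooth solutions. The solutions of \cite{S} are such limits, so they coincide with ours. We do not know whether the flow remains continuous for $s<\frac14$. We make no claim that the restrictions on $s'$ are optimal, although $\frac12$ is the natural exponent for $E_3$.
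\end{remark}

The proof has three parts. The first is \eqref{expo}, which uses neither the energy nor the dispersion of $r$. We start from the one-dimensional interaction Morawetz identity of Planchon and Vega \cite{PV} and Colliander, Grillakis and Tzirakis \cite{CGT}. An operator-norm argument then controls its boundary terms by the $L^2_{t,x}$ norm of the potential.

The second part is the local theory. We use the exponential factor of Tao's gauge \cite{T}, as in \cite{MP,S}, but apply it to the positive frequencies of $r$ together with two normal form corrections. The new unknown solves an equation whose right side can be estimated in $L^1_tL^2_x$. Combining a gauge, a normal form and bilinear $L^2$ estimates is an idea of Ifrim and Tataru \cite{IT}, also used in \cite{W}. The worst remaining terms are of modified KdV type, which explains the exponent $\frac14$; compare \cite{KPV93}.

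The third part is the $I$-method with a correction term, due to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. Theorem \ref{sharp} follows the approach of \cite{KPV01,CCT}: we approximate wave packets by solutions of the cubic Schr\"odinger equation.

Section 2 contains notation and basic estimates. Section 3 proves \eqref{expo} for smooth solutions. Section 4 introduces the gauge transformation, and Section 5 proves the two theorems.

\section{Notations and preliminaries}

\subsection{Notations}

Let $D=-i\px$, so that $|D|=\mathcal H\px$. Set $\rho=|q|^2$, $j=\operatorname{Im}(\bar qq_x)$ and
\[
\cN_0=\tfrac c2r^2-d\big(r|D|r+\tfrac12|D|(r^2)\big),\qquad \cN=\cN_0+\beta\rho,\qquad \Phi=ar_{xx}+b|D|r+\cN .
\]
Solutions satisfy $r_t=\Phi_x$ and $\rho_t=2\alpha j_x$. The dispersion relation of $r$ is $\omega(\xi)=-a\xi^3+b\xi|\xi|$. On positive frequencies the linear operator is $L=\partial_t-a\px^3+ib\px^2$.

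The \emph{spectrum} of a function is the support of its Fourier transform in $x$. Put $\lambda=1.01$. Except in Section 3, the letters $K,M,N$ range over $\{1,\lambda,\lambda^2,\dots\}$. Fix an even smooth $\chi$ that equals $1$ on $[-1,1]$ and is supported in $[-\lambda,\lambda]$. Let $P_{\le N}=\chi(D/N)$, $P_1=P_{\le1}$, and $P_N=P_{\le N}-P_{\le N/\lambda}$ for $N>1$. Let $P_\pm$ be the projections onto $\pm\xi>0$, and set
\[
\Pi=P_+(1-P_{\le\lambda}).
\]
We write $f_N$, $f_{\le N}$, $f_\pm$ and $f_N^\pm$ for the corresponding pieces of $f$, and $f_{<N}=f_{\le N}-f_N$. Two frequencies are \emph{separated} if their ratio is at least $\lambda^3$.

An \emph{average of mass $A$} of $f_1,\dots,f_k$ is an expression $\int\prod_if_i(x-y_i)\,d\nu(y)$, where $\nu$ has total variation at most $A$. All our norms are translation invariant, so estimates for products extend to averages. On functions with spectrum in $\{|\xi|\lesssim N\}$, the operators $\px$, $|D|$ and $P_\pm\px$ are averages of mass $O(N)$.

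\subsection{Function spaces}

In this section and in Section 4, space-time norms are taken over $[0,T]\times\R$ with $T\le1$. Fix $0<\eps<\frac18$, to be chosen in Subsection \ref{sec:I}, and $p\ge1$. A \emph{weight} is a sequence $w$ with $w(1)=1$ and
\[
(N/K)^\eps\le w(N)/w(K)\le(N/K)^p\qquad(K\le N).
\]
A pair of weights $(w,w')$ is \emph{admissible} if $N^{-1/2}w'(N)$ is nondecreasing and
\[
N^{-1/2}w(N)\le w'(N)\le Nw(N).
\]
Implicit constants may depend on $\eps$, $p$ and the coefficients. Exponents denoted by $C$ depend only on $p$.

With $\nm{a_N}_{\ell^2_w}^2=\sum w(N)^2|a_N|^2$, Schur's test gives
\begin{equation}\label{schur}
\sum_N|a_N|+\Big\|\sum_{M\gtrsim N}|a_M|\Big\|_{\ell^2_w}\lesssim\nm{a_N}_{\ell^2_w}.
\end{equation}
For a space $Z$ we put $\nm f_{\ell^2_wZ}=\big\|\nm{f_N}_Z\big\|_{\ell^2_w}$, and $H^w=\ell^2_wL^2_x$. By \eqref{schur}, a multilinear expression can be bounded in $\ell^2_wZ$ by grouping its pieces according to their highest input frequency and taking the $\ell^2_w$ norm of the resulting bounds. We do this without comment.

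Define
\begin{align*}
\nm f_{W_N}&=N\nm f_{L^2_tL^\infty_x}+\nm f_{L^2_xL^\infty_t}+N^{-1/2}\nm f_{L^\infty_{t,x}},\\
\nm f_{S_N}&=N^{1/4}\nm f_{L^4_tL^\infty_x}+N^{-1/4}\nm f_{L^4_xL^\infty_t}+N^{-1/2}\nm f_{L^\infty_{t,x}},\\
\nm q_Y&=\nm{q(0)}_{L^2}+\nm{iq_t-\alpha q_{xx}}_{L^1_tL^2_x}.
\end{align*}
A \emph{free wave of frequency $N$} is a solution of $Lg=0$ with spectrum in the support of the symbol of $P_+P_N$. Let $\nm f_{X_N}$ be the infimum of $\int\nm{g_\tau(0)}_{L^2}d\nu(\tau)+\nm h_{W_N}$ over all pointwise bounds
\[
|f|\le\int|g_\tau|\,d\nu(\tau)+|h|,
\]
where $\nu$ is a positive measure and the $g_\tau$ are free waves of frequency $N$. This norm depends only on $|f|$, and it is monotone in $|f|$. We set $\nm f_{X^w}=\big\|\nm{f_N}_{X_N}\big\|_{\ell^2_w}$ and define $S^w$ and $Y^w$ in the same way. A superscript $\sigma\in\R$ stands for the weight $N^\sigma$.

Duhamel's formula and Bernstein's inequality give
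\begin{gather}
\nm{f^+_N}_{X_N}\le\nm{f^+_N(0)}_{L^2}+\nm{Lf^+_N}_{L^1_tL^2_x},\label{duh}\\
\nm{f_N}_{X_N}\le\nm{f_N}_{W_N}\lesssim(1+T^{1/2}N^{3/2})\big(\nm{f_N(0)}_{L^2}+\nm{\partial_tf_N}_{L^2_xL^1_t}\big).\label{ftc}
\end{gather}

\subsection{Linear and bilinear estimates}

\begin{lemma}\label{lin}
We have
\begin{gather}
\nm f_{L^\infty_tL^2_x}+N\nm f_{L^\infty_xL^2_t}+\nm f_{S_N}\lesssim\nm f_{X_N},\label{l1}\\
\nm{fg}_{L^2_{t,x}}\lesssim N^{-1}\nm f_{X_N}\nm g_{X_K}\quad(N\ge\lambda^3K),\qquad
\nm{fq_{\le N}}_{L^2_{t,x}}\lesssim N^{-1}\nm f_{X_N}\nm q_Y,\label{l2}\\
\nm q_{L^\infty_tL^2_x}+\nm q_{L^4_tL^\infty_x}+N^{-1/4}\nm{q_N}_{L^4_xL^\infty_t}\lesssim\nm q_Y,\qquad
\nm{P_N(q^1\overline{q^2})}_{L^2_{t,x}}\lesssim N^{-1/2}\nm{q^1}_Y\nm{q^2}_Y.\label{l3}
\end{gather}
\end{lemma}

\begin{proof}
For free waves the linear bounds are Bernstein's inequality and the Strichartz, local smoothing and maximal function estimates of \cite{KPV91}, since $|\omega'|\sim N^2$ and $|\omega''|\sim N$ at large frequencies. For bounded $N$, \eqref{l1} and \eqref{l2} follow from \eqref{ftc} and H\"older's inequality.

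If the group velocities of two free waves differ by at least $\Theta$, Plancherel's theorem and a change of variables give $\nm{g_1g_2}_{L^2_{t,x}}\lesssim\Theta^{-1/2}\nm{g_1(0)}_{L^2}\nm{g_2(0)}_{L^2}$. In \eqref{l2} we have $\Theta\sim N^2$. For free Schr\"odinger waves, the last bound in \eqref{l3} is that of Ozawa and Tsutsumi \cite{OT} if $N>1$, and it follows from Bernstein's inequality if $N=1$. Minkowski's inequality extends all these bounds to superpositions.

For a function in $W_N$, \eqref{l1} follows from H\"older's inequality. In \eqref{l2}, use $L^2_tL^\infty_x\times L^\infty_tL^2_x$ when $f\in W_N$, and $L^\infty_xL^2_t\times L^2_xL^\infty_t$ when $g\in W_K$.
\end{proof}

\begin{lemma}\label{qlem}
Let $(w,w')$ be admissible. Then
\begin{gather}
\nm\rho_{L^2_tL^\infty_x}+\nm\rho_{L^2_xL^\infty_t}\lesssim\nm q_{Y^{1/2}}^2,\qquad
\nm\rho_{\ell^2_wL^2_{t,x}}+\nm{\langle D\rangle^{-1}j}_{\ell^2_wL^2_{t,x}}\lesssim\nm q_{Y^{1/2}}\nm q_{Y^{w'}},\label{rho}\\
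\nm{rq}_{\ell^2_{w'}L^1_tL^2_x}\lesssim T^{1/2}\big(\nm r_{X^\eps}\nm q_{Y^{w'}}+\nm r_{X^w}\nm q_{Y^{1/2}}\big).\label{rq}
\end{gather}
\end{lemma}

\begin{proof}
The first bound is immediate from \eqref{l3}. The bilinear estimate in \eqref{l3} gives
\begin{align*}
K^{1/2}\nm{\rho_K}_{L^2_{t,x}}&\lesssim\nm q_Y\sum_{M\gtrsim K}\nm{q_M}_Y,\\
K^{-1/2}\nm{j_K}_{L^2_{t,x}}&\lesssim\nm q_{Y^{1/2}}\sum_{M\sim K}\nm{q_M}_Y+K^{-1}\sum_{M\sim M'\gg K}M\nm{q_M}_Y\nm{q_{M'}}_Y.
\end{align*}
The last sum is $O(K^{1/2}w'(K)^{-1}\nm q_{Y^{1/2}}\nm q_{Y^{w'}})$. Since $w(K)\le K^{1/2}w'(K)$, we obtain \eqref{rho}. For \eqref{rq}, estimate $r_{<M}q_M$ in $L^4_tL^\infty_x\times L^\infty_tL^2_x$. Estimate $r_Mq_{\le M}$ by \eqref{l2}, and use $w'(M)\le Mw(M)$.
\end{proof}

\subsection{Product and commutator estimates}

A multilinear operator $\cT$ has \emph{order $k$} if each piece $\cT(P_{N_1}f^1,P_{N_2}f^2,\dots)$ is an average of its inputs of mass $O(\max N_i^k)$. We write $\cT=\cT'+\cT''$, where $\cT''$ is the sum of the pieces in which no two frequencies are separated.

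\begin{lemma}\label{multi}
If $\cT$ is trilinear of order one, then
\begin{align}
\nm{\cT'(f^1,f^2,f^3)}_{\ell^2_wL^1_tL^2_x}&\lesssim T^{1/4}\sum_i\nm{f^i}_{X^w}\prod_{l\ne i}\nm{f^l}_{X^\eps},\label{m1}\\
\nm{\cT''(f^1,f^2,f^3)}_{\ell^2_wL^1_tL^2_x}&\lesssim T^{1/2}\nm{f^1}_{X^w}\nm{f^2}_{X^{1/4}}\nm{f^3}_{X^{1/4}}.\label{m2}
\end{align}
The bound \eqref{m1} also holds for $\cT'$ when $\cT$ is bilinear of order one, and for all of $\cT$ when $\cT$ has order zero and two, three or four arguments.
\end{lemma}

\begin{proof}
Let $N$ be the highest frequency of a piece. In $\cT'$, apply \eqref{l2} to the highest and lowest frequencies, which cancels the mass $N$. Put the remaining factor, if there is one, in $L^2_tL^\infty_x$. In all other cases put the highest factor in $L^\infty_tL^2_x$ and the others in $L^4_tL^\infty_x$. For $\cT''$ this produces the factor $T^{1/2}N\cdot N^{-1/2}$, which gives \eqref{m2}. The lower frequencies are summed by \eqref{schur}.
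\end{proof}

\begin{lemma}\label{comm}
Let $\nm g_*=\nm g_{L^\infty_{t,x}}+\nm{g_x}_{L^\infty_tL^2_x}$. Let $P=P_N$, or $P=P_+P_N$ with $N>1$. Then
\begin{gather}
\nm{gf}_{S^\eps}\lesssim\nm g_*\nm f_{S^\eps},\label{c1}\\
\nm{gf}_{\ell^2_wL^1_tL^2_x}\lesssim\nm g_*\nm f_{\ell^2_wL^1_tL^2_x}+\nm{g_x}_{X^w}\nm f_{L^1_tL^2_x},\label{c2}\\
\nm{[P,g]f}_{W_N}\lesssim N^{-1/4}\sum_{M\gtrsim N}\big(\nm{g_x}_{S^\eps}\nm{f_M}_{S_M}+\nm f_{S^\eps}\nm{P_Mg_x}_{S_M}\big).\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
If $M\not\sim N$, only frequencies $\gtrsim\max(M,N)$ of $g$ contribute to $P_N(gf_M)$, and this part of $g$ is $O(\max(M,N)^{-1/2}\nm g_*)$ in $L^\infty$. Also $\nm h_{S_N}\le\max\{(N/M)^{1/4},(M/N)^{1/2}\}\nm h_{S_M}$. Hence, for all $M$ and $N$,
\[
\nm{P_N(gf_M)}_{S_N}\lesssim\min\{1,(M/N)^{1/4}\}\nm g_*\nm{f_M}_{S_M},
\]
and Schur's test gives \eqref{c1}. For \eqref{c2}, write $gf=\sum g_{\le M}f_M+\sum g_Mf_{<M}$ and use $\nm{g_Mf_{<M}}_{L^2}\lesssim M^{-1/2}\nm{P_Mg_x}_{L^2}\nm f_{L^2}$.

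For \eqref{c3}, let $M_0$ be the largest frequency not exceeding $\max(1,N/4)$. Only the pieces $f_M$ with $M\sim N$ contribute to $[P,g_{\le M_0}]f$. By the fundamental theorem of calculus, each contributes an average of $\px g_{\le M_0}$ and $f_M$ of mass $O(N^{-1})$. For $M>M_0$, the term $[P,g_M]f$ is a sum over $K\lesssim M$ of averages of $P_Mg_x$ and $f_K$ of mass $O(M^{-1})$. Finally, for $K,N\lesssim M$, H\"older's inequality gives
\[
M^{-1}\nm{h_1h_2}_{W_N}\lesssim M^{-1}\big(NM^{-1/4}+M^{1/2}+N^{-1/2}M\big)\nm{h_1}_{S_M}\nm{h_2}_{S_K}\lesssim N^{-1/4}\nm{h_1}_{S_M}\nm{h_2}_{S_K}.
\]
Summing over $K$ and $M$ proves \eqref{c3}.
\end{proof}

\section{Smooth solutions and estimates in $L^2\times H^{1/2}$}

From now on, a \emph{smooth solution} is one in $C_t(H^{10}\times H^{10})$. The following is the only result that we take from \cite{S}.

\begin{theorem}[{\cite[Theorem 3.1]{S}}]\label{smooth}
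Each datum in $H^{10}\times H^{10}$ has a unique maximal smooth solution, defined on an interval $[0,T^*)$. If $T^*<\infty$, its norm tends to infinity at $T^*$. On a time interval whose length depends only on the norm of the datum, the solution map is defined and continuous in a neighborhood of that datum.
\end{theorem}

The system is invariant under $(r,q)(t,x)\mapsto(r,\bar q)(-t,-x)$, so we consider only positive times.

\subsection{The Schr\"odinger equation with a potential in $L^2_{t,x}$}

In this subsection $\nm\cdot$ is the $L^2_x$ norm, $T>0$ is arbitrary, and constants depend only on $\alpha$.

\begin{prop}\label{mor}
Let $V\in C([0,T];H^{10})$ be real, and let $\cR=\nm V_{L^2_{t,x}}$. Every $H^{10}$ solution of $iq_t-\alpha q_{xx}=-Vq$ satisfies
\[
\nm{q(T)}_{\dot H^{1/2}}\lesssim\nm{q_0}_{\dot H^{1/2}}+\cR\nm{q_0},\qquad
\nm{\rho_x}_{L^2_{t,x}}\lesssim\nm{q_0}\big(\nm{q_0}_{\dot H^{1/2}}+\cR\nm{q_0}\big).
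\]
\end{prop}

\begin{proof}
\emph{Step 1: the interaction Morawetz identity.} We have $\rho_t=2\alpha j_x$ and $j_t=\alpha\px(2|q_x|^2-\frac12\rho_{xx})+V_x\rho$. Let $\mathfrak m(x)=\int_{-\infty}^x\rho$. Using $\rho|q_x|^2=j^2+\frac14\rho_x^2$, we find
\begin{equation}\label{virial}
\frac d{dt}\int\mathfrak mj\,dx=-\alpha\nm{\rho_x}^2-\int V(\rho^2+\mathfrak m\rho_x)\,dx.
\end{equation}
By the Gagliardo--Nirenberg inequality, $\nm{\rho^2}\lesssim\nm\rho_{L^1}\nm{\rho_x}$. So the last integral is $O(\nm q^2\nm V\nm{\rho_x})$.

Hardy's inequality gives $\int h^{-2}|\mathfrak m(x+h)-\mathfrak m(x)|^2dh\lesssim\nm\rho^2\lesssim\nm q^2\nm q_{\dot H^{1/2}}^2$. The difference-quotient formula for the $\dot H^{1/2}$ norm then yields $\nm{\mathfrak mq}_{\dot H^{1/2}}\lesssim\nm q^2\nm q_{\dot H^{1/2}}$. Therefore $|\int\mathfrak mj|\lesssim\nm q^2\nm q^2_{\dot H^{1/2}}$.

Let $K>0$ satisfy $K\ge\cR^2$, and put $\nm f_K=\nm{(K+|D|)^{1/2}f}$. Integrating \eqref{virial} gives
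\begin{equation}\label{mor1}
\nm{\rho_x}_{L^2_{t,x}}\lesssim\nm{q_0}\big(\nm{q(0)}_K+\nm{q(T)}_K\big).
\end{equation}

\emph{Step 2: a commutator bound.} Let $U$ be the unitary propagator from time $0$ to time $T$. Let $\Gamma\ge1$ be the larger of the operator norms of $U$ and $U^{-1}$ with respect to $\nm\cdot_K$. It is finite because $V$ is regular. Let $q^1,q^2$ be the solutions with $q^1(0)=f$ and $q^2(T)=h$. Rescale them to have equal $L^2$ norms and polarize \eqref{mor1}. This gives
\[
\nm{\px(q^1\overline{q^2})}_{L^2_{t,x}}\lesssim\Gamma\big(\nm f_K\nm h+\nm f\nm h_K\big).
\]
Since $\frac d{dt}\langle Dq^1,q^2\rangle=-\int V\px(q^1\overline{q^2})\,dx$, it follows that
\begin{equation}\label{mor2}
|\langle(DU-UD)f,h\rangle|\lesssim\cR\Gamma\big(\nm f_K\nm h+\nm f\nm h_K\big).
\end{equation}

\emph{Step 3: the bound for $\Gamma$.} For $N\in\{K,2K,4K,\dots\}$, let $A_N$ and $B_N$ be the sharp projections onto $|\xi|\le N$ and $|\xi|>2N$. The operator $Z=|D|^{1/2}B_NUA_N$ is bounded on $L^2$. For $h$ with compact spectrum, let $h'=D^{-1}|D|^{1/2}B_Nh$. Then
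\[
\langle Zf,h\rangle=\langle ZDA_Nf,D^{-1}B_Nh\rangle+\langle(DU-UD)A_Nf,h'\rangle .
\]
The first term is at most $\frac12\nm Z\nm f\nm h$ in modulus. We also have $\nm{A_Nf}_K\lesssim N^{1/2}\nm f$, $\nm{h'}\le N^{-1/2}\nm h$ and $\nm{h'}_K\lesssim\nm h$. Hence \eqref{mor2} gives $\nm Z\lesssim\cR\Gamma$.

Now decompose $f=\sum f^N$, with $f^K=A_Kf$ and $f^N=(A_N-A_{N/2})f$ for $N>K$. Then
\[
\nm{Uf}_K\le\Big\|\sum_NA_{2N}Uf^N\Big\|_K+\sum_N\nm{B_NUf^N}_K
\lesssim\Big(\sum_NN\nm{f^N}^2\Big)^{1/2}+\cR\Gamma\sum_N\nm{f^N},
\]
where the first sum was estimated by Schur's test. The right side is $O\big((1+\cR K^{-1/2}\Gamma)\nm f_K\big)$. The same argument applies to $U^{-1}$, so $\Gamma\lesssim1+\cR K^{-1/2}\Gamma$. Taking $K$ to be a large multiple of $\cR^2$ gives $\Gamma\lesssim1$. (If $\cR=0$, let $K\to0$.) This is the first assertion, and \eqref{mor1} gives the second.
\end{proof}

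\subsection{The a priori bound}

\begin{prop}\label{L2}
Smooth solutions of \eqref{sys} satisfy \eqref{expo}.
\end{prop}

\begin{proof}
Since $\int r\px\cN_0=0$, we have $\frac d{dt}\frac12\nm r_{L^2}^2=\beta\int r\rho_x$. Let $y=\sup_{[0,T]}\nm r_{L^2}$. Proposition \ref{mor} with $V=\beta r$ gives
\[
y\le\nm{r_0}_{L^2}+C(TE_2)^{1/2}\nm{q_0}_{\dot H^{1/2}}+CTE_2\,y,\qquad
\sup_{[0,T]}\nm q_{\dot H^{1/2}}\lesssim\nm{q_0}_{\dot H^{1/2}}+(TE_2)^{1/2}y .
\]
So the left side of \eqref{expo} grows by at most a fixed factor when $TE_2$ is small. Iterating proves the claim.
\end{proof}

\begin{remark}
The same proof applies to the system studied in \cite{DF}, namely $iu_t+u_{xx}=(v+\gamma|u|^2)u$, $v_t-\mathcal Hv_{xx}=\px(|u|^2-\kappa v^2)$. Indeed, the potential has $L^2$ norm $O(\nm v_{L^2}+\nm u_{L^2}\nm u_{\dot H^{1/2}})$. Thus $\nm u_{H^{1/2}}+\nm v_{L^2}$ stays bounded on bounded time intervals for smooth solutions of any mass. The Hamiltonian then controls the $H^1\times H^{1/2}$ norm.
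\end{remark}

\section{A priori estimates in $H^s\times H^{s'}$}

Let $(r,q)$ be a smooth solution on $[0,T]$, and let $(w,w')$ be admissible. Put
\[
\cM=\nm{r_+}_{X^w}+\nm q_{Y^{w'}},\qquad
\cB=1+\nm{r_+}_{X^\eps}+\nm q_{Y^{1/2}},\qquad
\cA=1+\nm{r_+}_{X^{1/4}}+\nm q_{Y^{1/2}}.
\]
As $r_-=\overline{r_+}$, these quantities also control $r$ and $r_-$. In this section we assume that $w(N)$ and $w'(N)$ are $O(N)$. This is used only to ensure, through \eqref{ftc}, that all norms are finite. Each estimate below applies in particular to the pairs $(N^\eps,N^{1/2})$ and $(N^{1/4},N^{1/2})$, for which $\cM\le\cB$ and $\cM\le\cA$, respectively.

\subsection{Gauge transformation}

Choose a real primitive $F_0$ of $r_0$, and set $F=F_0+\int_0^t\Phi\,dt'$. Then $F_x=r$ and $F_t=\Phi$. Define
\[
\mu=\frac{2d}{3a},\qquad \gamma=\frac c2-b\mu,\qquad G=e^{i\mu F}.
\]
Let $\Sigma$ be the set of pairs $(N,N')$ with $N,N'>1$ that are not separated, and let $R_N=\px^{-1}r_N$. The new unknown is
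\begin{equation}\label{gauge}
z=\Pi(Gv),\qquad v=r_++\theta,\qquad
\theta=\Pi\Big(\frac\gamma{3a}\sum_\Sigma R_NR_{N'}+\frac\beta a\px^{-2}\rho\Big).
\end{equation}

\begin{lemma}\label{ident}
We have
\begin{equation}\label{zeq}
Lz=\Pi\big(G(\cC_1+\cC_2+\cC_3)\big)+\Pi\sum_{K>1}G_K\,\px P_-P_{\le\lambda K}Q,
\end{equation}
where $Q=-2r_-(id\,\px r_++b\mu r_+)$ and
\begin{align*}
\cC_1&=2d\mu r^2v_x+\big(i\mu\cN+2d\mu rr_x+ia\mu^3r^3-ib\mu^2r^2\big)v,\\
\cC_2&=-2id\,\px(r\theta_x)-2b\mu(r\theta_x+\theta\,\px r_-),\\
\cC_3&=(P_+-\Pi)\px(\gamma r^2+\beta\rho)+\gamma\Pi\px\sum_{(N,N')\notin\Sigma}r_Nr_{N'}+\frac\beta a\Pi\big(2\alpha\px^{-1}j+ib\rho\big)\\
&\quad+\frac{2\gamma}{3a}\Pi\sum_\Sigma\big(ib\,r_Nr_{N'}+R_NP_{N'}(\cN+2ib\,\px r_-)\big).
\end{align*}
\end{lemma}

\begin{proof}
Conjugation by $G$ turns $\px$ into $\px+i\mu r$, and $\partial_t$ into $\partial_t+i\mu\Phi$. Using $3a\mu=2d$ and $|D|r=-i\px(r_+-r_-)$, we get
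\begin{equation}\label{conj}
\bar GL(Gv)=Lv-2id\,\px(rv_x)-2b\mu(rv_x+v\,\px r_-)+\cC_1 .
\end{equation}
The first equation of \eqref{sys} gives $Lr_+=\px P_+(2id\,r\px r_++\frac c2r^2+\beta\rho)$. Moreover,
\[
P_-(r\px r_+)=P_-(r_-\px r_+),\qquad
2(r\px r_++r_+\px r_-)=\px P_+(r^2)+2\px P_-(r_+r_-).
\]
Hence the right side of \eqref{conj} equals $\px P_-Q+\cC_1+\cC_2+L\theta+\px P_+(\gamma r^2+\beta\rho)$. The last two terms add up to $\cC_3$, because
\begin{gather*}
L(fg)=fLg+gLf-3a\px(f_xg_x)+2ibf_xg_x,\qquad LR_N=P_N(\cN+2ib\,\px r_-),\\
L\Pi\px^{-2}\rho=\Pi(2\alpha\px^{-1}j-a\rho_x+ib\rho).
\end{gather*}
Finally, $\Pi$ annihilates $G_1\,\px P_-Q$ and $G_K\,\px P_-(1-P_{\le\lambda K})Q$, whose spectra lie in $(-\infty,\lambda]$.
\end{proof}

For $N\ge\lambda^3$ we have $z_N=P_+P_N(Gv)$. So $r$ is recovered from $z$ by
\begin{equation}\label{inv}
r_N^+=\bar Gz_N+e_N,\qquad e_N=-\theta_N-\bar G\,[P_+P_N,G]v.
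\end{equation}

\subsection{Multilinear estimates}

\begin{lemma}\label{aux}
We have $\nm v_{X^w}+\nm{G_x}_{X^w}\lesssim\cB^C\cM$ and
\begin{equation}\label{theta}
\Big\|K^2\nm{\theta_K}_{L^2_{t,x}}+K^{5/4}\nm{\theta_K}_{L^2_xL^\infty_t}+K^{1/2}\nm{\theta_K}_{W_K}\Big\|_{\ell^2_w}\lesssim\cB\cM .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{l1}, the function $P_K\sum_\Sigma R_NR_{N'}$ is bounded by $\cB\sum_{M\gtrsim K}M^{-2}\nm{r_M}_{X_M}$ in $L^2_{t,x}$. It is bounded by $\cB\sum_{M\gtrsim K}M^{-3/2}\nm{r_M}_{X_M}$ in $L^2_xL^\infty_t$. For the part of $\theta$ containing $\rho$, use \eqref{rho} and
\[
\nm{\rho_K}_{L^2_xL^\infty_t}\lesssim\cB\sum_{M\gtrsim K}M^{1/4}\nm{q_M}_Y,
\]
together with $w(K)K^{-3/4}\le w'(K)K^{-1/4}$. This bounds the first two terms in \eqref{theta}. The third follows from them by Bernstein's inequality, and the bound for $v$ follows in turn.

Since $G_x=i\mu Gr$ and $\nm G_*\lesssim\cB$, \eqref{c1} gives $\nm{G_x}_{S^\eps}\lesssim\cB\nm r_{X^\eps}$. Apply \eqref{c3} to the identity $P_NG_x=i\mu(Gr_N+[P_N,G]r)$, and split the last resulting term at a frequency $N_1$. We obtain
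\[
\nm{G_x}_{X^w}\lesssim\cB^2\nm r_{X^w}+\cB N_1^{-1/4}\nm{G_x}_{X^w}+\cB N_1^p\nm{G_x}_{S^\eps}.
\]
Now take $N_1$ comparable to a large multiple of $\cB^4$.
\end{proof}

\begin{prop}\label{nonlin}
The following estimates hold:
\begin{gather}
\nm{Lz}_{\ell^2_wL^1_tL^2_x}\lesssim\cB^C(T^{1/4}+T^{1/2}\cA^2)\cM,\label{Lz}\\
\big\|1_{N\ge\lambda^3}\,N^{1/4}\nm{e_N}_{W_N}\big\|_{\ell^2_w}\lesssim\cB^C\cM,\label{e}\\
\nm{P_{\le N}\Phi}_{L^2_xL^1_t}\lesssim T^{1/2}N^2\cB\cM.\label{flux}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{c2} and Lemma \ref{aux}, it suffices for \eqref{Lz} to bound the $\cC_i$ and the sum in \eqref{zeq}. The projection $\Pi$ is harmless, since it acts on $L^2_x$.

\emph{Terms containing $\rho$ or $j$ explicitly.} Those that are linear in $\rho$ or $j$ are controlled by \eqref{rho}. For $\rho v$, use $\nm{\rho_M}_{L^2_{t,x}}\nm{v_{<M}}_{L^2_tL^\infty_x}$ and $\nm{\rho_{\le M}}_{L^1_tL^\infty_x}\nm{v_M}_{L^\infty_tL^2_x}$, together with \eqref{rho}. The terms $R_N\rho_{N'}$ are estimated in the first of these two ways.

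\emph{The term $\cC_2$.} Consider the piece with inputs $\theta_K$ and $r_N$ or $r_N^-$. If $K\le N$, its $L^2_{t,x}$ norm is at most a constant times
\[
N\nm{r_N^+}_{L^\infty_xL^2_t}\,K\nm{\theta_K}_{L^2_xL^\infty_t},
\]
and the sum over $K$ converges by \eqref{theta}. If $K>N$, its $L^1_tL^2_x$ norm is $O(K^2\nm{\theta_K}_{L^2_{t,x}}\nm{r^+_N}_{L^2_tL^\infty_x})$. So $\cC_2$ contributes $O(T^{1/4}\cB^2\cM)$.

\emph{The remaining terms.} These all fall under Lemma \ref{multi}.
\begin{itemize}
\item The rest of $\cC_1$ consists of trilinear operators of order one in $(r,r,v)$ and the product $r^3v$.
\item In $\cC_3$, a pair outside $\Sigma$ is either separated or has both entries bounded. The expression $\sum_\Sigma R_NP_{N'}\cN_0$ is trilinear of order one, and the other terms are bilinear of order zero.
\item In the sum in \eqref{zeq}, $G_K=\px^{-1}P_KG_x$ has mass $O(K^{-1})$ and $\px P_-P_{\le\lambda K}$ has mass $O(K)$. So this sum is trilinear of order one in $(G_x,r_-,r_+)$.
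\end{itemize}
This proves \eqref{Lz}. The bound \eqref{e} follows from \eqref{inv}, \eqref{c3} and Lemma \ref{aux}.

For \eqref{flux}, local smoothing gives $\nm{r|D|r}_{L^2_xL^1_t}\le\nm r_{L^2_{t,x}}\nm{|D|r}_{L^\infty_xL^2_t}\lesssim T^{1/2}\nm r_{X^\eps}^2$. In every other term of $\Phi$ the derivatives can be placed on $P_{\le N}$. What remains is $r$, $r^2$ or $\rho$, each of which is $O(T^{1/2}\cB\cM)$ in $L^1_tL^2_x$.
\end{proof}

\section{Well-posedness for the HBOS system}

\subsection{A priori estimates for smooth solutions}

Let $A=1+\nm{r_0}_{H^{1/4}}+\nm{q_0}_{H^{1/2}}$ and $B=1+\nm{r_0}_{H^\eps}+\nm{q_0}_{H^{1/2}}$.

\begin{prop}\label{local}
There is $c_0>0$ with the following property. If $T\le c_0B^{-C}A^{-4}$, then every smooth solution on $[0,T]$ and every admissible pair satisfy
\begin{equation}\label{apriori}
\cM\lesssim\cM_0:=\nm{r_0}_{H^w}+\nm{q_0}_{H^{w'}}.
\end{equation}
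\end{prop}

\begin{proof}
Suppose first that $w$ and $w'$ are $O(N)$. Take $N_0\ge\lambda^3$ with $TN_0^3\le1$. For $N>N_0$, \eqref{inv} and \eqref{duh} give
\[
\nm{r_N^+}_{X_N}\le\nm{r_N^+(0)}_{L^2}+\nm{Lz_N}_{L^1_tL^2_x}+2\nm{e_N}_{W_N}.
\]
For $N\le N_0$, use \eqref{ftc}, the equation $\partial_tr_N^+=P_+P_N\Phi_x$, and \eqref{flux}. For $q$, use \eqref{rq}. With Proposition \ref{nonlin}, we obtain
\begin{equation}\label{boot}
\cM\le C_0\cM_0+C_0\cB^C\big(N_0^{-1/4}+T^{1/2}N_0^{p+3}+T^{1/4}+T^{1/2}\cA^2\big)\cM .
\end{equation}
Suppose that $\cA\le C_2A$ and $\cB\le C_2B$, where $C_2$ is a fixed constant. Choose $N_0$ comparable to a large multiple of $B^{4C}$, and then restrict $T$ as in the statement. The last term in \eqref{boot} is then absorbed, so $\cM\le2C_0\cM_0$. In particular, $\cA\le C_1A$ and $\cB\le C_1B$ with $C_1$ independent of $C_2$.

To justify the supposition, apply \eqref{ftc} on intervals of length $h$, where $h$ is small depending on the smooth norms of the solution. This shows that $\cA\lesssim A$ and $\cB\lesssim B$ on $[0,h]$. It also shows that $\cA$ and $\cB$ increase by at most a fixed factor when $T$ increases by $h$. If $C_2$ is large enough, induction on the number of steps of length $h$ proves the supposition.

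For a general pair, replace $w(N)$ and $w'(N)$ for $N>J$ by $w(J)(N/J)^\eps$ and $w'(J)(N/J)^{1/2}$. The new pair is admissible, is $O(N)$, and is dominated by $(w,w')$. Apply \eqref{apriori} to it and let $J\to\infty$.
\end{proof}

\subsection{Lipschitz bound}

For two smooth solutions, write $\delta f=f^1-f^2$.

\begin{prop}\label{lip}
Suppose that both data have $H^{1/4}\times H^{1/2}$ norm at most $A$, and that $\delta F_0$ is bounded. If $T$ is small depending only on $A$, then
\[
\nm{\delta r_+}_{X^{1/4}}+\nm{\delta q}_{Y^{1/2}}+\nm{\delta F}_{L^\infty_{t,x}}\lesssim_A\nm{\delta r_0}_{H^{1/4}}+\nm{\delta q_0}_{H^{1/2}}+\nm{\delta F_0}_{L^\infty}.
\]
\end{prop}

\begin{proof}
We use the pair $(N^{1/4},N^{1/2})$ and let constants depend on $A$. Put $\Delta=\nm{\delta r_+}_{X^{1/4}}+\nm{\delta q}_{Y^{1/2}}$ and $\eta=\nm{\delta F}_{L^\infty_{t,x}}$. Let $\Delta_0$ be the $H^{1/4}\times H^{1/2}$ distance between the data.

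From $\delta G_x=i\mu(G^1\delta r+r^2\delta G)$, where the superscripts label the solutions, we get $\nm{\delta G}_*\lesssim\eta+\Delta$. Applying \eqref{c1} and then \eqref{c3} to this identity, as in Lemma \ref{aux}, gives $\nm{\delta G_x}_{X^{1/4}}\lesssim\eta+\Delta$.

The quantities $\theta$, $\Phi$, $rq$, $e_N$ and the right side of \eqref{zeq} are finite sums of multilinear expressions in $r_\pm,q,\bar q,G,\bar G$. Our estimates use each argument only through the norms just listed. Replacing one argument at a time by its difference therefore gives
\begin{gather*}
\nm{L\delta z}_{\ell^2_wL^1_tL^2_x}+\nm{\delta(rq)}_{\ell^2_{w'}L^1_tL^2_x}\lesssim T^{1/4}(\eta+\Delta),\\
\big\|1_{N\ge\lambda^3}N^{1/4}\nm{\delta e_N}_{W_N}\big\|_{\ell^2_w}\lesssim\eta+\Delta,\qquad
\nm{P_{\le N}\delta\Phi}_{L^2_xL^1_t}\lesssim T^{1/2}N^2\Delta .
\end{gather*}
By \eqref{inv}, $\delta r_N^+=\overline{G^1}\,\delta z_N+\overline{\delta G}\,z_N^2+\delta e_N$. The argument leading to \eqref{boot} now yields
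\[
\Delta\lesssim\Delta_0+\eta+\big(N_0^{-1/4}+T^{1/4}+T^{1/2}N_0^4\big)\Delta .
\]
Next split $\delta F$ at frequency $N_0$. Use $\delta F_t=\delta\Phi$ below $N_0$ and $\delta F_x=\delta r$ above it. Bernstein's inequality gives
\[
\eta\lesssim\nm{\delta F_0}_{L^\infty}+\big(T^{1/2}N_0^3+N_0^{-1/2}\big)\Delta .
\]
Choose $N_0$ large and then $T$ small.
\end{proof}

\subsection{An almost conserved energy}\label{sec:I}

\begin{prop}\label{Imeth}
For every $T_1>0$, the $H^{1/4}$ norm of a smooth solution $r$ is bounded on $[0,T_1]\cap[0,T^*)$ by a constant depending only on $T_1$, $\nm{r_0}_{H^{1/4}}$ and $\nm{q_0}_{H^{1/2}}$.
\end{prop}

\begin{proof}
Constants may depend on these three quantities, but not on the large parameter $\Lambda$ introduced below. By Proposition \ref{L2}, $\nm r_{L^2}+\nm q_{H^{1/2}}\lesssim1$.

\medskip\noindent\emph{Step 1: the energy.} Let $\iota$ be smooth, even and positive, with $\iota=1$ on $[-1,1]$ and $\iota(\xi)=|\xi|^{-3/2}$ for $|\xi|\ge2$. Set
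\[
I=\iota(D/\Lambda),\qquad \omega_\Lambda(\xi)=\iota(\xi/\Lambda)\omega(\xi),\qquad m(\xi)=\omega_\Lambda(\xi)/\xi,\qquad w(N)=\min(N,\Lambda^{3/4}N^{1/4}).
\]
The pair $(w,N^{1/2})$ is admissible with $p=1$.

Write $\langle\sigma;f_1,\dots,f_k\rangle$ for the multilinear form with symbol $\sigma$ on $\{\sum\xi_i=0\}$, normalized so that the symbol $1$ gives $\int f_1\cdots f_k$. Then $\int\cN_0f=\langle n;r,r,f\rangle$, where $n=\frac c2-d\max|\xi_i|$. Define
\[
\sigma=n\,\frac{\sum\omega_\Lambda(\xi_i)}{\sum\omega(\xi_i)},\qquad
\cE=\frac12\int r\,m(D)r+\frac13\langle\sigma;r,r,r\rangle+\beta\int\rho\,Ir,
\]
with the convention that $\sigma=n$ when $\max|\xi_i|\le\Lambda$.

The symbol $\sigma$ is real, even and symmetric, so it is determined by its values for $\xi_1,\xi_2\ge0$. There $\sum\omega(\xi_i)=\xi_1\xi_2(3a(\xi_1+\xi_2)-2b)$. Hence, for $\xi_1\gtrsim\Lambda$,
\[
\sigma=\frac{\frac c2-d(\xi_1+\xi_2)}{\xi_1\big(3a(\xi_1+\xi_2)-2b\big)}\Big(m(\xi_2)-\int_0^1\omega_\Lambda'(\xi_1+\tau\xi_2)\,d\tau\Big).
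\]
Let $N_1\ge N_2$, and let $\xi_i$ lie in the support of $P_+P_{N_i}$. The last formula, or $\sigma=n$ if $N_1\le\Lambda/4$, shows that
\begin{equation}\label{symb}
|\partial_{\xi_1}^k\partial_{\xi_2}^l\sigma|\lesssim_{k,l}w(N_1)^2N_1^{-1-k}N_2^{-l}.
\end{equation}
Both formulas extend smoothly across $\xi_2=0$. So on inputs of fixed signs and frequencies, with highest frequency $N$, the form $\langle\sigma;\cdot,\cdot,\cdot\rangle$ is the integral of an average of mass $O(w(N)^2/N)$.

By Bernstein's inequality, it follows that $|\langle\sigma;r,r,r\rangle|\lesssim\sum N^{-1/2}w(N)^2\nm{r_N}_{L^2}^2$. This and the other lower-order terms of $\cE$ are bounded by a small multiple of $\nm r_{H^w}^2$ plus a constant. Therefore
\begin{equation}\label{coer}
1+|\cE|\sim1+\nm r_{H^w}^2,\qquad |\cE(0)|\lesssim\Lambda^{3/2}.
\end{equation}

Now differentiate $\cE$. The terms cubic in $r$ cancel by the choice of $\sigma$. The two terms $\pm\beta\int\rho_x\,m(D)r$ cancel each other, and $\int\rho\,I\rho_x=0$. What remains is
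\begin{equation}\label{dE}
\frac{d\cE}{dt}=\langle\sigma;r,r,\px\cN_0\rangle+\beta\big\langle\sigma-\iota(\xi_3/\Lambda)n;r,r,\rho_x\big\rangle-2\alpha\beta\int j\,Ir_x\,dx .
\end{equation}

\medskip\noindent\emph{Step 2: one time step.} Suppose that $|\cE|\lesssim\Lambda^{3/2}$ at some time, which we translate to $0$. Then $\nm r_{H^w}\lesssim\Lambda^{3/4}$ at that time. Splitting $r$ at frequency $\Lambda^{3/4}$ gives $A\lesssim\Lambda^{3/16}$ and $B\lesssim\Lambda^\eps$.

We now fix $\eps$ so small that all the powers $B^C$ occurring in this proof are $O(\Lambda^{1/64})$. We write $\lessapprox$ for inequalities that hold up to such a factor. For large $\Lambda$, Proposition \ref{local} applies with any $T\le\Lambda^{-25/32}$. Together with Proposition \ref{nonlin} and \eqref{rho}, it gives
\begin{gather}
\nm{r_+}_{X^\eps}+\nm{\rho_x}_{L^2_{t,x}}+\nm j_{L^2_{t,x}}+\nm\rho_{L^2_xL^\infty_t}\lessapprox1,\qquad\nm{r_+}_{X^w}\lesssim\Lambda^{3/4},\label{step1}\\
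\nm{r^\pm_N}_{X_N}+\nm{z_N(0)}_{L^2}+\nm{Lz_N}_{L^1_tL^2_x}+\nm{e_N}_{W_N}\lessapprox N^{-1/4}\qquad(N\gtrsim\Lambda).\label{step2}
\end{gather}
We claim that
\begin{equation}\label{incr}
|\cE(T)-\cE(0)|\lessapprox\Lambda^{5/8}.
\end{equation}
Below we use $T\le\Lambda^{-3/4}$, and $w(N)^2\sim\Lambda^{3/2}N^{1/2}$ for $N\gtrsim\Lambda$.

\medskip\noindent\emph{Step 3: the coupling terms.} The time integral of the last term in \eqref{dE} is $\lessapprox T^{1/2}\Lambda^{3/4}\le\Lambda^{3/8}$.

The middle term vanishes unless the larger frequency $N$ of the two factors $r$ satisfies $N\gtrsim\Lambda$. For the part containing $\sigma$, put $r_N$ in $L^\infty_tL^2_x$, the other factor $r$ in $L^2_tL^\infty_x$, and each of the $O(\log N)$ relevant pieces of $\rho_x$ in $L^2_{t,x}$. This gives
\[
\sum_{N\gtrsim\Lambda}\Lambda^{3/2}N^{-1/2}\cdot N^{-1/4}T^{1/4}\log N\lesssim\Lambda^{9/16}\log\Lambda .
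\]
For the part containing $n$, note that $I\px$ has an integrable kernel of mass $O(\Lambda)$. Put $r_N$ in $L^\infty_xL^2_t$, the other factor $r$ in $L^2_{t,x}$, and $I\rho_x$ in $L^2_xL^\infty_t$. This gives $\sum_{N\gtrsim\Lambda}N^{-1/4}T^{1/2}\Lambda\lesssim\Lambda^{3/8}$.

\medskip\noindent\emph{Step 4: the quartic term.} The first term in \eqref{dE} equals $\langle\kappa;r,r,r,r\rangle$, where, with $\xi_{34}=\xi_3+\xi_4$,
\[
\kappa=i\xi_{34}\,\sigma(\xi_1,\xi_2,\xi_{34})\,n(\xi_3,\xi_4,-\xi_{34}).
\]
Decompose the four factors into pieces $r^\pm_{N_i}$, and list their frequencies as $N=N_1\ge N_2\ge N_3\ge N_4$. Necessarily $N_2\sim N$. The pieces with $N\le\Lambda/4$ add up to zero, because $\sigma=n$ there and $\int\cN_0\px\cN_0=0$.

For the other pieces, decompose $\px\cN_0$ further by sign and by frequency $K\lesssim N$. By \eqref{symb}, the part at frequency $K$ has mass $O(w(K')^2K'^{-1}KN)$, where $K'\gtrsim K$ is the highest frequency entering $\sigma$. Summing over $K$, each piece is the integral of an average of mass
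\[
O(w(N)^2N)=O(\Lambda^{3/2}N^{3/2}).
\]

\emph{Case (a): both $(N_1,N_3)$ and $(N_2,N_4)$ are separated.} Two applications of \eqref{l2} bound the total contribution by
\[
\sum_{N\gtrsim\Lambda}\Lambda^{3/2}N^{3/2}\cdot N^{-2}N^{-1/2}\lesssim\Lambda^{1/2}.
\]

Outside Case (a), all four frequencies are comparable. This is clear if $(N_2,N_4)$ is not separated. If $(N_1,N_3)$ is not separated, three of the frequencies have modulus in $[\lambda^{-3}N,\lambda N]$, so their sum has modulus at least $N/2$.

\emph{Case (b): Case (a) fails, but $(N_1,N_4)$ is separated.} Use \eqref{l2} for this pair, and $L^2_tL^\infty_x\times L^\infty_tL^2_x$ for the other pair. The contribution is
\begin{equation}\label{caseb}
\lessapprox\sum_{N\gtrsim\Lambda}\Lambda^{3/2}N^{3/2}\cdot T^{1/4}N^{-5/4}\cdot N^{-1}\lesssim\Lambda^{9/16}.
\end{equation}

\emph{Case (c): no two frequencies are separated.} Then two factors have positive frequency and two have negative frequency. Substitute \eqref{inv} and its conjugate into the average. A term containing $e_{N_i}$ or its conjugate is bounded by \eqref{caseb}: put that factor in $L^2_tL^\infty_x$, one other factor in $L^4_tL^\infty_x$, and the last two in $L^\infty_tL^2_x$.

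In the remaining term the factors $G$ almost cancel. Since $|F(x)-F(y)|\le\nm r_{L^2}|x-y|^{1/2}$,
\[
\big|\bar G(x-y_1)\bar G(x-y_2)G(x-y_3)G(x-y_4)-1\big|\lesssim|y|^{1/2}.
\]
The measure $\nu_K$ that represents the part at frequency $K$ now has mass $O(w(N)^2K)$. It also satisfies $\int|y|^{1/2}d|\nu_K|\lesssim w(N)^2K^{1/2}$. Indeed, it is built from smooth symbols at scales at least $K$ and, when $K=1$, from $P_\pm P_1\px$, whose kernel is $O(\langle y\rangle^{-2})$. We put two factors in $L^4_tL^\infty_x$ and two in $L^\infty_tL^2_x$. The error made by deleting the factors $G$ is then
\[
\lessapprox\sum_{N\gtrsim\Lambda}w(N)^2N^{1/2}\cdot T^{1/2}N^{-1/2}\cdot N^{-1}\lesssim\Lambda^{5/8}.
\]

We are left with the form evaluated on the functions $z_{N_i}$ and their conjugates. Case (c) is invariant under permutations, so we may replace $\kappa$ by its symmetrization $\tilde\kappa$. Label the variables so that $\xi_1,\xi_2>0>\xi_3,\xi_4$, and let $\delta_1=\xi_1+\xi_3$ and $\delta_2=\xi_1+\xi_4$.

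By \eqref{symb}, $\tilde\kappa$ is Lipschitz with constant $O(w(N)^2)$ on the region $|\xi_i|\sim N$; here the factor $\xi_{34}$ compensates for the singularity of $\sigma$ at $\xi_{34}=0$. Being odd and symmetric, $\tilde\kappa$ vanishes when $\delta_1\delta_2=0$. Thus
\[
|\tilde\kappa|\lesssim w(N)^2\min(|\delta_1|,|\delta_2|),\qquad
\Big|\sum\omega(\xi_i)\Big|=\big|\delta_1\delta_2\big(3a(\xi_1+\xi_2)-2b\big)\big|\sim N|\delta_1\delta_2|.
\]
By Duhamel's formula, it suffices to treat four free waves on an arbitrary subinterval $J\subset[0,T]$. For these,
\[
\Big|\tilde\kappa\int_Je^{it\sum\omega(\xi_i)}dt\Big|\lesssim w(N)^2\min\Big(|\delta_1|,\frac1{N|\delta_1|}\Big).
\]
For fixed $\delta_1$, apply the Cauchy--Schwarz inequality in $\xi_1$ and in $\xi_2$. Then integrate over $|\delta_1|\lesssim N$. The result is $O(w(N)^2N^{-1}\log N)$ times the product of the four $L^2$ norms. By \eqref{step2}, the total is $\lessapprox\sum_{N\gtrsim\Lambda}\Lambda^{3/2}N^{-3/2}\log N\lesssim\log\Lambda$. This proves \eqref{incr}.

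\medskip\noindent\emph{Step 5: iteration.} We need $O(\Lambda^{25/32})$ steps to cover $[0,T_1]$. By \eqref{incr}, the accumulated change of $\cE$ is
\[
O\big(\Lambda^{25/32+5/8+1/64}\big)=O(\Lambda^{91/64})=o(\Lambda^{3/2}).
\]
So for large $\Lambda$ the bound $|\cE|\le|\cE(0)|+\Lambda^{3/2}$ propagates by induction. By \eqref{coer}, $\nm r_{H^{1/4}}\lesssim\Lambda^{3/16}$ throughout.
\end{proof}

\subsection{Global well-posedness}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{L2} and \ref{Imeth}, the $H^{1/4}\times H^{1/2}$ norm of a smooth solution is bounded on bounded time intervals. We can therefore iterate Proposition \ref{local} with a fixed time step. For each admissible pair,
\begin{equation}\label{pers}
\nm{(r,q)(t)}_{H^w\times H^{w'}}\le C\big(T,p,\nm{(r_0,q_0)}_{H^{1/4}\times H^{1/2}}\big)\nm{(r_0,q_0)}_{H^w\times H^{w'}}\qquad(|t|\le T).
\end{equation}
Taking $w=w'=N^k$ and using Theorem \ref{smooth}, we see that smooth solutions are global and that $H^\infty$ regularity persists. The smooth flow $\mathcal S$ is continuous on $[-T,T]$ in the $H^{10}\times H^{10}$ topology.

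If $\widehat{\delta r_0}$ vanishes on $[-1,1]$, we may choose the primitives so that $\delta F_0=\px^{-1}\delta r_0$. Then $\nm{\delta F_0}_{L^\infty}\lesssim\nm{\delta r_0}_{L^2}$. Iterating Proposition \ref{lip} proves (iii) for smooth data.

Let $\mathcal K\subset H^s\times H^{s'}$ be compact. By (iii), $\mathcal S(P_{\le J}\phi)$ converges as $J\to\infty$ in $C([-T,T];H^{1/4}\times H^{1/2})$, uniformly for $\phi\in\mathcal K$. For smooth $\phi$ the limit is $\mathcal S\phi$.

By compactness there is a nondecreasing sequence $h(N)\to\infty$, with $h(1)=1$ and $h(N)/N$ nonincreasing, such that $\mathcal K$ is bounded in $H^{hN^s}\times H^{hN^{s'}}$. The pair $(hN^s,hN^{s'})$ is admissible for some $p$. So \eqref{pers} makes the high-frequency tails uniformly small, and the convergence holds uniformly in $C([-T,T];H^s\times H^{s'})$.

Each map $\phi\mapsto\mathcal S(P_{\le J}\phi)$ is continuous into this space, by continuity in $H^{10}\times H^{10}$, \eqref{pers} and interpolation. Hence the limit is continuous on compact sets, and therefore continuous. The extension is unique by density, and (i)--(iii) pass to the limit.

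It remains to check the equation. On each time step, Proposition \ref{lip} shows that the approximations to $r$ are Cauchy in $X^{1/4}$. By \eqref{l1}, $|D|r$ converges in $L^\infty_xL^2_t$, so $r|D|r$ converges in $L^2_xL^1_t$. The products $r^2$, $rq$ and $|q|^2$ converge in $C_tL^2_x$, because $H^{1/4}\subset L^4$. Thus the limit solves \eqref{sys}.
\end{proof}

\subsection{Failure of the Lipschitz bound below $H^{1/4}$}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $k>0$, the function $\psi_k(t,y)=\sqrt2\,k|\mu|^{-1}\operatorname{sech}(ky)e^{3iak^2t}$ solves
\[
\psi_t=3ia\big(\psi_{yy}+\mu^2|\psi|^2\psi\big).
\]
Fix $k$, and let $N\to\infty$. Put
\[
\zeta(t,x)=N^{-1/2}e^{i(Nx+\omega(N)t)}\big(\chi(N^{-1/2}D_y)\psi_k\big)\Big(t,\frac{x+\omega'(N)t}{N^{1/2}}\Big),\qquad\tilde r=\zeta+\bar\zeta .
\]
The spectrum of $\zeta$ lies within distance $\lambda$ of $N$. Also $\nm\zeta_{L^2}\sim N^{-1/4}$ and $\nm\zeta_{L^\infty}\sim N^{-1/2}$. Let $r$ be the solution with $q=0$ and $r_0=\tilde r(0)$. We claim that
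\begin{equation}\label{approx}
\sup_{[0,T]}\nm{\Pi r-\zeta}_{L^2}=o(N^{-1/4}).
\end{equation}

The data are bounded in $H^{1/4}$. So $[0,T]$ splits into $O(1)$ intervals on which Proposition \ref{local} gives
\[
\nm{r_+}_{X^{1/4}}\lesssim1,\qquad\nm{r_+}_{X^\eps}\lesssim N^{\eps-1/4}.
\]
Take $F_0=\px^{-1}r_0$. By \eqref{flux} at low frequency and Bernstein's inequality at high frequency, $G=1+o(1)$ uniformly. Since $\eps<\frac18$, any quantity bounded by $\nm{r_+}_{X^\eps}^2$ is $o(N^{-1/4})$. This applies to $\theta$ in $L^\infty_tL^2_x$. As $\nm r_{L^2}\lesssim N^{-1/4}$, we get $z-\Pi r=o(N^{-1/4})$ in $L^\infty_tL^2_x$.

By the proof of \eqref{Lz}, the same remark applies in $L^1_tL^2_x$ to every term of \eqref{zeq}, except the trilinear pieces of type $\cT''$ with all frequencies larger than $2$. In each of these pieces we may put any one factor in $L^2_x$ and the other two in $L^\infty_x$. The resulting coefficient is controlled by
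\[
\Theta(t)=\sum_MM\big(\nm{r^+_M}_{L^\infty}^2+\nm{\tilde r_M}_{L^\infty}^2\big),\qquad\text{where}\quad\int_0^T\Theta\,dt\lesssim1
\]
by \eqref{l1}. We may therefore replace $G$, $v$ and $G_x$ by $1$, $r_+$ and $i\mu r$, with an error $o(N^{-1/4})$. Call the resulting cubic expression $\mathcal F(r)$. Then
\[
Lz=\mathcal F(r)+o(N^{-1/4})\ \text{ in }L^1_tL^2_x,\qquad
\nm{\mathcal F(r)-\mathcal F(\tilde r)}_{L^2}\lesssim\Theta(t)\nm{\Pi r-\zeta}_{L^2}.
\]

We now evaluate $\mathcal F(\tilde r)$. No two frequencies of $\tilde r$ are separated, and $Q(\tilde r)$ has bounded spectrum. So only the terms of $\cC_1$ that contain a derivative contribute at leading order. Up to terms of lower order,
\[
\px\zeta=iN\zeta,\qquad\tilde r|D|\tilde r=N\tilde r^2,\qquad\tfrac12|D|(\tilde r^2)=N(\zeta^2+\bar\zeta^2),\qquad\tilde r\tilde r_x=iN(\zeta^2-\bar\zeta^2).
\]
Hence
\[
\mathcal F(\tilde r)=2id\mu N\big(|\zeta|^2\zeta+\zeta^3\big)+o(N^{-1/4})\quad\text{in }L^2 .
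\]
Set $\zeta'=\zeta+2d\mu N\big(3\omega(N)-\omega(3N)\big)^{-1}\zeta^3$. The coefficient of $\zeta^3$ is $O(N^{-2})$. Since $2d\mu=3a\mu^2$, the equation for $\psi_k$ gives $L\zeta'=\mathcal F(\tilde r)+o(N^{-1/4})$ in $L^2$. Applying Gronwall's inequality to $\nm{z-\zeta'}_{L^2}$ proves \eqref{approx}.

Suppose now that the Lipschitz bound holds with some constant $C$. The data above satisfy the spectral condition, and their $H^s$ norm is $O(N^{s-1/4})$, which tends to $0$. Apply the bound to the solutions built from $\psi_k$ and $\psi_{k'}$, project to frequencies comparable to $N$, and let $N\to\infty$. By \eqref{approx},
\[
\nm{\psi_k(T)-\psi_{k'}(T)}_{L^2}\le C'\nm{\psi_k(0)-\psi_{k'}(0)}_{L^2},
\]
with $C'$ independent of $k$ and $k'$. But $\nm{\partial_k\psi_k(0)}_{L^2}\sim k^{-1/2}$, whereas $\nm{\partial_k\psi_k(T)}_{L^2}\gtrsim Tk^{3/2}$. This is a contradiction for large $k$.
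\end{proof}

\begin{thebibliography}{99}\small
\bibitem{CCT} M. Christ, J. Colliander and T. Tao, Asymptotics, frequency modulation, and low regularity ill-posedness for canonical defocusing equations, Amer. J. Math. 125 (2003).
\bibitem{CGT} J. Colliander, M. Grillakis and N. Tzirakis, Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations, Comm. Pure Appl. Math. 62 (2009).
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Sharp global well-posedness for KdV and modified KdV on $\R$ and $\mathbb T$, J. Amer. Math. Soc. 16 (2003).
\bibitem{CLS} S. Correia, F. Linares and J. D. Silva, Sharp local well-posedness for the Schr\"odinger--Korteweg--de Vries system, arXiv:2408.10028.
\bibitem{DF} P. Dai and J. Forlano, Local and global well-posedness for the extended Schr\"odinger--Benjamin--Ono system, arXiv:2606.19250.
\bibitem{IT} M. Ifrim and D. Tataru, Well-posedness and dispersive decay of small data solutions for the Benjamin--Ono equation, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).
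\bibitem{KKS} A. Kairzhan, C. Kennedy and C. Sulem, Interaction between long internal waves and free surface waves in deep water.
\bibitem{KPV91} C. E. Kenig, G. Ponce and L. Vega, Oscillatory integrals and regularity of dispersive equations, Indiana Univ. Math. J. 40 (1991).
\bibitem{KPV93} C. E. Kenig, G. Ponce and L. Vega, Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle, Comm. Pure Appl. Math. 46 (1993).
\bibitem{KPV01} C. E. Kenig, G. Ponce and L. Vega, On the ill-posedness of some canonical dispersive equations, Duke Math. J. 106 (2001).
\bibitem{LPP} F. Linares, D. Pilod and G. Ponce, Well-posedness for a higher-order Benjamin--Ono equation, J. Differential Equations 250 (2011).
\bibitem{MP} L. Molinet and D. Pilod, Global well-posedness and limit behavior for a higher-order Benjamin--Ono equation, Comm. Partial Differential Equations 37 (2012).
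\bibitem{OT} T. Ozawa and Y. Tsutsumi, Space-time estimates for null gauge forms and nonlinear Schr\"odinger equations, Differential Integral Equations 11 (1998).
\bibitem{Pi} D. Pilod, On the Cauchy problem for higher-order nonlinear dispersive equations, J. Differential Equations 245 (2008).
\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem{S} F. Santana, Global well-posedness for a higher-order Benjamin--Ono--Schr\"odinger system in the energy space, arXiv:2606.21578.
\bibitem{T} T. Tao, Global well-posedness of the Benjamin--Ono equation in $H^1(\R)$, J. Hyperbolic Differ. Equ. 1 (2004).
\bibitem{W} L. Wan, On the $L^2$ well-posedness and decay estimate of third order Benjamin--Ono equation, arXiv:2208.03594.
\end{thebibliography}

\end{document}
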